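\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{First-class scalar constraints and Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In three space dimensions Einstein's equations follow from the hypersurface deformation algebra. We show that the algebra need not be postulated, and we treat every dimension $d\geq3$. Consider a spatially covariant scalar constraint of any finite order in the metric, with arbitrary nondegenerate dependence on the undifferentiated momenta. If it is first class, then it is either ultralocal or the Hamiltonian constraint of a Lovelock theory, up to a rescaling and a canonical shift of the momenta, locally on a dense open set.
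\end{abstract}

\maketitle

\section*{Introduction}
A canonical theory of gravity evolves a Riemannian metric $g$ on a $d$-dimensional manifold together with its conjugate momentum $\pi$. Its content lies in two constraints: the \emph{momentum constraint} $D$, which generates spatial diffeomorphisms, and a \emph{scalar constraint} $H$. The theory has the gauge freedom and the number of degrees of freedom of General Relativity when these are \emph{first class}, that is, when their Poisson brackets vanish on their common zero locus.

General Relativity satisfies a much more specific relation,
\begin{equation}\label{Dirac}
\{H(N),H(M)\}=\epsilon\,D(N\nabla M-M\nabla N),
\end{equation}
with $\epsilon=1$ in Lorentzian and $\epsilon=-1$ in Euclidean signature. This is the \emph{hypersurface deformation algebra}, and it expresses that the evolving metrics fit into a spacetime. Hojman, Kucha\v r and Teitelboim \cite{HKT,Kuc} proved that for $d=3$ it determines $H$, provided $H$ contains no derivatives of the momenta. For $d\geq4$ there are further solutions, which Teitelboim and Zanelli \cite{TZ} obtained from Lovelock's theories \cite{Lov}.

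Two questions remain. Do the Lovelock theories exhaust the solutions of \eqref{Dirac}? More fundamentally, can the constraints close on any other algebra, giving a theory of gravity with no underlying spacetime?

The second question has been answered for special forms of $H$. Barbour, Foster and \'O Murchadha \cite{BFO} tested several families of potentials. Farkas and Martinec \cite{FM} allowed a general potential, and found only General Relativity and ultralocal gravity, assuming a quadratic kinetic term free of derivatives. Gomes and Shyam \cite{GS} considered quadratic kinetic terms with derivatives. Non-quadratic constraints are proposed in effective loop quantum gravity, where $\epsilon$ is replaced by a phase space function \cite{BP,CS}. They also occur in minimally modified gravity, where the first-class property is the basic consistency condition \cite{LM,MN}, and where it has been asked whether its solutions differ from General Relativity at all \cite{CDL}.

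In this paper we answer both questions, for every $d\geq3$, for constraints without derivatives of the momenta. We allow $H$ to be an arbitrary smooth function of $\pi$ and of finitely many derivatives of $g$, subject to a nondegeneracy condition. We assume no algebra and no invariance under parity or time reversal. Theorem \ref{main} states that, locally on a dense open set, a first-class $H$ is equivalent either to a constraint with no derivatives at all or to a Lovelock constraint. For $d=3$ the latter is General Relativity, and the alternative holds at every nondegenerate point (Proposition \ref{three}).

Following Kucha\v r \cite{Kuc}, we use a Legendre transform to make the closure condition linear. We then show that a field-dependent rescaling of the gauge parameter turns the gauge transformations into normal deformations of a hypersurface, and we integrate the resulting equations. The derivatives of the momenta allowed in \cite{GS} and the nonlocal potentials allowed in \cite{FM} lie outside our setting.

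\section{Preliminaries}
We first define the class of constraints under study, then describe the two families of examples, and finally collect some linear algebra.

\subsection{Scalar constraints}
We work in coordinates on $\mathbb R^d$, with $d\geq3$. Let $E\coloneqq S^2(\mathbb R^d)^*$, so that $g$ takes values in $E$ and the density $\pi$ in $E^*$. The pairing is denoted by a dot and annihilators by a superscript $0$. For covectors we put $k\xi\coloneqq\frac12(k\otimes\xi+\xi\otimes k)$, and $w^2\coloneqq w\otimes w$ for a vector $w$.

A \emph{local function} is a smooth function on an open set of jets of finite order of the fields. It is \emph{covariant} if it transforms as a tensor, or tensor density, under infinitesimal diffeomorphisms of its arguments. Integrals are understood modulo total derivatives. Neighbourhoods will be shrunk as needed, so that they are products of convex sets in the variables in use.

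The momentum constraint $D(X)\coloneqq-2\int X_i\nabla_j\pi^{ij}$ generates the Lie derivative $\cL_X$ of $g$ and $\pi$.

\begin{definition}
A \emph{scalar constraint} is a covariant scalar density $H(j^rg,\pi)$, where $j^rg$ is the $r$-jet of $g$ for some $r$. We write $\cC\coloneqq\{H=0\}$ and $V\coloneqq\partial H/\partial\pi\in E$. A point of $\cC$ is \emph{regular} if $\det V\neq0$ and the Hessian $\partial^2H/\partial\pi^2$ is nondegenerate on the hyperplane $V^0\subset E^*$.
\end{definition}

Where $V\neq0$, the condition on the Hessian says that the ray of $V$ is a local coordinate on $\cC$ at fixed $j^rg$. The condition $\det V\neq0$ then holds generically.

With $g_I\coloneqq\partial^Ig$, the Hamiltonian vector field of $H(M)\coloneqq\int MH$ is
$$\delta_Mg=MV,\qquad \delta_M\pi=-\sum_I(-\partial)^I\Big(M\frac{\partial H}{\partial g_I}\Big).$$
The \emph{shell} $\cS$ is the set of infinite jets on which $H$, $\nabla_j\pi^{ij}$ and all their total derivatives vanish. Equality on $\cS$ is written $\approx$.

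\begin{definition}
A scalar constraint is \emph{first class} if $\delta_MH\approx0$ for every function $M$.
\end{definition}

By covariance $\{D(X),H(M)\}=H(X^i\partial_iM)$, so in this case $\delta_M$ is tangent to $\cS$.

\begin{lemma}\label{jets}
Near a regular point the following hold.
\begin{enumerate}
\item A local function that vanishes on $\cS$ is a combination, with local coefficients, of finitely many total derivatives of $H$ and $\nabla_j\pi^{ij}$.
\item Fix an infinite jet of $g$ and a value of $\pi$ with $H=0$. The values of $(\partial_1\pi,\dots,\partial_d\pi)$ on $\cS$ form a nonempty affine space with direction
$$\mathcal A\coloneqq\Big\{(\eta_1,\dots,\eta_d)\in(V^0)^d\ :\ \textstyle\sum_j\eta_j^{ij}=0\Big\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a covector $q\neq0$ the map $V^0\to\mathbb R^d$, $\eta\mapsto\eta q$, is onto, since otherwise $V=q\xi$ would have rank at most two. Take $H$ as a coordinate in place of one component of $\pi$. Then $\nabla_j\pi^{ij}$, which is affine in the first derivatives of $\pi$, can be solved for the $x^1$-derivatives of $d$ other components. Hence $H$, $\nabla_j\pi^{ij}$ and their total derivatives are part of a coordinate system on jet space. This gives (2), and (1) follows from Hadamard's lemma.
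\end{proof}

We call $w\in\mathbb C^d\setminus0$ \emph{null} if $V(w,w)=0$. The complexification of $\mathcal A$ contains $q\otimes w^2$ whenever $w$ is null and $q\in w^0$.

\begin{definition}
A \emph{canonical shift} is a covariant $E^*$-valued density $P(j^rg)$ whose linearisation $\ell_P$ is formally self-adjoint. Two scalar constraints are \emph{equivalent} if
$$H(j^rg,\pi)=f(j^rg,\pi)\,H'(j^rg,\pi-P)$$
for a canonical shift $P$ and a nowhere vanishing scalar $f$.
\end{definition}

\begin{remark}\label{shift}
Self-adjointness means that the one-form $h\mapsto\int P\cdot h$ is closed, that is, $P$ is locally an Euler--Lagrange expression. Thus $\pi\mapsto\pi-P$ is a canonical transformation. It also preserves $D$. Indeed, the one-form is closed and invariant, so $\int P\cdot\cL_Xg$ has zero variation for every $X$. Hence the covariant covector density $\nabla_jP^j{}_i$ is constant, and so it is zero. Equivalence therefore preserves the first-class property.
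\end{remark}

\subsection{Ultralocal and Lovelock constraints}
A scalar constraint is \emph{ultralocal} if it depends only on $g$ and $\pi$. It then satisfies $\{H(N),H(M)\}=0$, so it is first class.

For the second family, let $\cK$ be the space of algebraic curvature tensors on $\mathbb R^d$. For $a,b\in E$ set
$$(a\wedge b)_{ijkl}\coloneqq\tfrac12\,(a_{ik}b_{jl}+a_{jl}b_{ik}-a_{il}b_{jk}-a_{jk}b_{il}).$$
The resulting map $S^2E\to\cK$ is onto, and its kernel is spanned by the squares of the elements $k^2\in E$. Polarising $k^2\wedge k^2=0$ gives
\begin{equation}\label{polar}
k^2\wedge k\xi=0,\qquad k\xi\wedge k\xi=-\tfrac12\,k^2\wedge\xi^2.
\end{equation}
Under a variation $h$ of the metric, the Riemann tensor changes by
\begin{equation}\label{varR}
\delta R=-\sum_{i,j}(dx^idx^j)\wedge\nabla_i\nabla_jh+(\text{terms without derivatives of }h).
\end{equation}
We use two standard consequences of normal coordinates. A covariant function of $j^2g$ and of some tensors is locally a function of $g$, $R$ and those tensors. Moreover, $\nabla R$ is at each point a sum of tensors $k\otimes(k^2\wedge h)$.

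For a function $F$ on $\cK$ we define multilinear forms on $E$ by
$$Q_s(a_1,\dots,a_{2s})\coloneqq F^{(s)}(a_1\wedge a_2,\dots,a_{2s-1}\wedge a_{2s}),\qquad W\coloneqq Q_1,$$
and we also regard $W$ as a map $E\to E^*$. Let $\cP$ be the space of polynomials on $\cK$ for which all the $Q_s$ are totally symmetric at every point. It contains the \emph{Lovelock polynomials}
$$F(\cR)=\sum_{0\leq2s\leq d}\frac{c_s}{2^s}\,\delta^{i_1\dots i_{2s}}_{j_1\dots j_{2s}}\,\cR_{i_1i_2}{}^{j_1j_2}\cdots\cR_{i_{2s-1}i_{2s}}{}^{j_{2s-1}j_{2s}},\qquad c_s\in\mathbb R.$$

\begin{lemma}\label{minors}
A totally symmetric $j$-linear form on $E$ which vanishes whenever two arguments equal the same $k^2$ is zero for $j>d$. The $\mathfrak{so}(g)$-invariant elements of $\cP$ are the Lovelock polynomials.
\end{lemma}

\begin{proof}
Every $y\in E$ can be written as $\sum_{i=1}^dy_ik_i^2$ with the $k_i$ orthonormal. The value of the form on $(y,\dots,y)$ has degree at most one in each $y_i$, so it vanishes for $j>d$. If the form is invariant, this value is a fixed multiple of the $j$-th elementary symmetric function of the $y_i$. Hence the invariant elements of $\cP$ that are homogeneous of degree $s$ span at most a line, and vanish for $2s>d$.
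\end{proof}

Fix a Lovelock polynomial $F$ and a sign $\epsilon$. For $K\in E$ define the \emph{Gauss tensor} and the momentum
\begin{equation}\label{Lovelock}
\cR\coloneqq R+\epsilon K\wedge K,\qquad \pi_F\coloneqq\sqrt g\sum_{l\geq0}\frac{W_lK}{2l+1},
\end{equation}
where $W_l\coloneqq\frac{\epsilon^l}{l!}Q_{l+1}|_R(K,\dots,K,\cdot,\cdot)$. Then $W|_\cR=\sum_lW_l$, and by total symmetry the derivative of $\pi_F$ in $K$ is $\sqrt g\,W|_\cR$. Where this form is nondegenerate we solve $\pi=\pi_F$ locally for $K$, and define the \emph{Lovelock constraint}
$$H_F\coloneqq\epsilon\sqrt g\,F(\cR).$$
For $F=2\Lambda-\mathrm{scal}$ and $\epsilon=1$ this is the constraint of General Relativity. We include a proof of the following known fact in our notation.

\begin{proposition}[\cite{TZ}]\label{TZ}
The constraint $H_F$ has $V=2K$ and satisfies \eqref{Dirac}. Moreover $\nabla_j\pi_F^{ij}=\sqrt g\,(W|_\cR\nabla_jK)^{ij}$.
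\end{proposition}

\begin{proof}
In $\nabla_j(W_lK)^{ij}\xi_i$, the part containing $\nabla R$ is a sum of multiples of terms $Q_{l+2}(k^2,h,K,\dots,K,k\xi)$, which vanish by \eqref{polar}. Hence
$$\nabla_j(W_lK)^{ij}=(2l+1)(W_l\nabla_jK)^{ij},$$
and the last formula follows. The chain rule gives $V=2K$ and, at fixed $\pi$,
$$Y\coloneqq\frac{\partial H_F}{\partial R}=\epsilon\sqrt g\,W|_\cR-2K\cdot\frac{\partial\pi_F}{\partial R}=\epsilon\sqrt g\sum_l\frac{W_l}{1-2l}.$$
In the bracket the terms without derivatives of $N$ or $M$ cancel. By \eqref{varR} and one integration by parts, it equals
$$-2\int(N\nabla_iM-M\nabla_iN)\big(2(Y\nabla_jK)^{ij}-\nabla_j(YK)^{ij}\big),$$
and the last factor is $\epsilon\nabla_j\pi_F^{ij}$.
\end{proof}

\subsection{Linear algebra}
A trilinear form that is skew in its first two arguments and symmetric in its first and third is zero. Besides this familiar fact we need two lemmas.

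\begin{lemma}\label{cone}
Let $V\in E$ be nondegenerate, and let $\Phi$ be a linear map from $V^0\otimes\mathbb C$ to homogeneous polynomials of degree $s$ in a covector $k$.
\begin{enumerate}
\item Suppose that $\partial_q\Phi(w^2)=0$ for all null $w$ and all $q\in w^0$. If $s\geq3$, then $\Phi=0$. If $s=2$, then $\Phi(\eta)=c\,\eta(k,k)$ for a constant $c$.
\item Suppose that $s=3$ and that, for one $w$, we have $\partial_q\Phi(\eta)=c(q)\,\eta(k,k)$ for all $\eta$ and all $q\in w^0$. Then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Phi(w^2)=\tau(w)\,k(w)^s$, with $\tau$ holomorphic and homogeneous of degree $2-s$ on the null vectors. For each $k$, the function $\tau(w)k(w)^{s-2}$ descends to the projective quadric. This is compact and connected because $d\geq3$, so the function is constant. For $s\geq3$ it has a zero, since every hyperplane meets the quadric. The claim follows because the null squares $w^2$ span $V^0\otimes\mathbb C$.

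(2) Commuting $\partial_q$ and $\partial_{q'}$ shows that $c(q)q'-c(q')q$ is annihilated by every $\eta$, so it is zero. Since $\dim w^0\geq2$, we get $c=0$.
\end{proof}

Now let $W$ be a nondegenerate symmetric form on $E$, and note that $\dim E\geq6$. Orthogonality refers to $W$. Put $T\coloneqq\{X\in S^2E: W(X)=0\}$, and let $\iota_X$ denote contraction of a symmetric form with $X\in S^2E$. To a symmetric bilinear form $Q$ on $S^2E$ we associate
$$\rho_Q(a,b,e,c)\coloneqq Q(ea,bc)-Q(eb,ac).$$
This is an algebraic curvature tensor on $E$, and it vanishes exactly when $Q$ is totally symmetric as a $4$-linear form. Part (1) below is Schouten's criterion for the vanishing of the Weyl tensor.

\begin{lemma}\label{algebra}
Let $\mathcal O\subset E$ be a nonempty open set on which $W(K,K)\neq0$.
\begin{enumerate}
\item Suppose that $\rho_Q(a,b,K,c)=0$ whenever $K\in\mathcal O$ and $a,b,K,c$ are mutually orthogonal. Then there is a unique decomposition $Q=\tilde Q+Z\otimes W+W\otimes Z$ with $\tilde Q\in S^4E^*$ and $Z\in S^2E^*$.
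\item If a two-form $\omega$ on $T$ satisfies $\omega(Ka,Kb)=0$ for all $K\in\mathcal O$ and $a,b\perp K$, then $\omega=0$.
\item Let $j\geq4$, and let $B\colon T\to S^jE^*$ be linear with $\iota_YB(X)=\iota_XB(Y)$. Then $B(X)=\iota_XQ$ for a unique $Q\in S^{j+2}E^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we complexify. By analytic continuation the hypotheses then hold for all $K$ with $W(K,K)\neq0$.

(1) The curvature tensors that vanish on orthonormal quadruples form a proper $SO(W)$-invariant subspace. It contains the Kulkarni--Nomizu products of $W$ with symmetric forms $Z$, which are the tensors $\rho_{Z\otimes W+W\otimes Z}$ and determine $Z$. The quotient by these products is the space of Weyl tensors, which is irreducible. So the subspace consists of these products.

(2) The module $\bigwedge^2T$ is the sum of two nonisomorphic irreducible modules. One is $\mathfrak{so}(W)$, onto which it maps by the commutator. The other is generated by the exterior product of $x^2$ and $xy$, where $x,y$ span an isotropic plane. The exterior products of $Ka$ and $Kb$ span a submodule on which the commutator is not zero. It also contains the generator just described: choose an isotropic $\bar x\perp y$ with $W(x,\bar x)=1$, take $K=x+\tau\bar x$, $a=x-\tau\bar x$, $b=y$, and let $\tau\to0$. So the submodule is all of $\bigwedge^2T$.

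(3) Identify a symmetric $j$-linear form $Q$ with the polynomial $Q(y,\dots,y)/j!$, so that $\iota_X=X^{\alpha\gamma}\partial_\alpha\partial_\gamma$. Put $W_\gamma\coloneqq W_{\alpha\gamma}dy^\alpha$. A homogeneous polynomial of degree at least three that is killed by all $\iota_X$, $X\in T$, is zero. Indeed, its Hessian is $fW$, so $df\wedge W_\gamma=0$ for all $\gamma$, and $f=0$. This proves uniqueness.

Write $B(X)=X^{\alpha\gamma}B_{\alpha\gamma}$ with $B_{\alpha\gamma}$ symmetric, and put $B_\gamma\coloneqq B_{\alpha\gamma}dy^\alpha$. Let $\psi$ be the class of $(dB_\gamma)_\gamma$ modulo tuples $(\theta\wedge W_\gamma)_\gamma$. It is a vector-valued homogeneous polynomial of degree $j-1\geq3$. By hypothesis $\iota_YB_{\alpha\gamma}$ is the Hessian of $B(Y)$ plus a multiple of $W$, so $\iota_Y\psi=0$ for all $Y\in T$. Hence $\psi=0$, that is, $dB_\gamma=\theta\wedge W_\gamma$. Then $d\theta\wedge W_\gamma=0$ for all $\gamma$, so $\theta=df$. The forms $B_\gamma-fW_\gamma$ are closed, and therefore the symmetric matrix $B_{\alpha\gamma}-fW_{\alpha\gamma}$ is a Hessian.
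\end{proof}

\section{Classification}
Throughout this section $H$ is a first-class scalar constraint, and we work near a regular point. We determine the structure functions and then bound the order of $H$ in the metric, up to a shift of the momenta. After a rescaling, the constraint becomes an equation for the Gauss tensor alone, which we identify. These steps are combined in Theorem \ref{main}.

\subsection{Structure functions}
By Lemma \ref{jets}(1) there are skew bidifferential operators $C$ and $\Xi$ with local coefficients such that
$$\{H(N),H(M)\}=H(C(N,M))+D(\Xi(N,M)).$$
Thus $[\delta_M,\delta_N]\approx\delta_{C(N,M)}+\cL_{\Xi(N,M)}$. Applied to $g$, this reads
\begin{equation}\label{comm}
N\,\delta_MV-M\,\delta_NV\approx C(N,M)\,V+\cL_{\Xi(N,M)}g.
\end{equation}
If $c$ and $X$ are multidifferential operators with $cV+\cL_Xg\approx0$, then $X\approx0$ and $c\approx0$. Indeed, the leading symbol of $\cL_Xg$ has rank at most two, so it cannot be a nonzero multiple of $V$. In particular $C$ and $\Xi$ are unique, and hence covariant, on $\cS$.

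\begin{proposition}\label{structure}
There are a scalar local function $\beta$ and a scalar differential operator $t$ with $t(1)=0$ such that
\begin{gather}
\Xi(N,M)\approx\beta\,(N\nabla M-M\nabla N),\qquad C(N,M)\approx N\,t(M)-M\,t(N),\notag\\
\delta_MV\approx\cL_{\beta\nabla M}g+t(M)\,V+M\,\delta_1V.\label{dV}
\end{gather}
\end{proposition}

\begin{proof}
If $\Xi\approx0$, take $\beta=0$. Otherwise let $s-1$ be the total order of $\Xi$ on $\cS$, and let $\Xi(k,k')$ be its leading symbol, viewed as a covector. Since $\Xi$ is skew, $s\geq2$. Let $\theta(k)$ be the part of degree $s$ of the symbol of $M\mapsto\delta_MV$. The part of degree $s$ of \eqref{comm} gives
\begin{equation}\label{symb}
\theta(k')-\theta(k)\equiv2\,(k+k')\,\Xi(k,k')\pmod V.
\end{equation}
Pair this with $w^2$, for $w$ null. The right side vanishes when $k+k'\in w^0$, so $w^2\cdot\theta(k)$ depends only on $k(w)$. Lemma \ref{cone}(1) therefore applies to $\Phi(\eta)=\eta\cdot\theta$.

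If $s\geq3$, we get $\theta\equiv0\pmod V$. Then \eqref{symb} forces $\Xi(k,k')=0$, a contradiction. So $s=2$ and $\theta(k)\equiv2\beta k^2\pmod V$ for some $\beta$, and \eqref{symb} gives $\Xi(k,k')=\beta(k'-k)$. A skew operator has no part of order zero, so $\Xi$ is as stated.

Setting $N=1$ in \eqref{comm} gives \eqref{dV} with $t(M)=C(1,M)$. Substituting \eqref{dV} back into \eqref{comm} gives the formula for $C$.
\end{proof}

Replacing $H$ by $fH$ replaces $V$ by $fV$ and $\beta$ by $f^2\beta$. At this stage $\beta$ might still depend on derivatives of $\pi$.

\subsection{Reduction of the order}
By regularity, the map $(\pi,N)\mapsto v=NV$, with $H=0$ and $N>0$, is at fixed $j^rg$ a local diffeomorphism onto an open cone in $E$. The \emph{Legendre function}
$$L(j^rg,v)\coloneqq\pi\cdot v$$
is covariant and homogeneous of degree one in $v$. For General Relativity it is the Lagrangian of \cite{BSW}. Differentiating $H=0$ gives
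$$\frac{\partial L}{\partial v}=\pi,\qquad \lambda_I\coloneqq\frac{\partial L}{\partial g_I}=-N\frac{\partial H}{\partial g_I}.$$
Thus $L$ determines $\cC$, and translating $\cC$ by $P(j^rg)$ adds $P\cdot v$ to $L$. For $a\in E$ we write $\partial_a$ for the derivative in $v$ along $a$, and we put $\hat a\coloneqq L_{vv}a$. The map $a\mapsto\hat a$ has kernel $\mathbb Rv$ and image $v^0$.

Fix a germ of a metric, and regard the $\lambda_I$ as functions of $(x,v)$. Define the $E^*$-valued expression $\cE(v)$ by
\begin{equation}\label{E}
a\cdot\cE(v)\coloneqq\sum_I\Big(a\cdot(-\partial)^I\lambda_I(x,v)-\partial_a\lambda_I(x,v)\cdot\partial^Iv\Big).
\end{equation}
By homogeneity, $M\mapsto\cE(Mv)$ is a linear differential operator. Applying $\delta_M$ to the identity $\pi=L_v(j^rg,V)$ gives $\hat a\cdot\delta_MV\approx a\cdot\cE(MV)$, with $\hat a$ taken at $v=V$.

Call an infinite jet of $v=NV$ a \emph{solution} if the corresponding jet of $(g,\pi)$ lies in $\cS$, and put $\beta(v)\coloneqq N^2\beta$. Since $\hat a\cdot V=0$, equation \eqref{dV} applied to $MN$ shows that every solution satisfies
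\begin{equation}\label{star}
a\cdot\cE(Mv)=\hat a\cdot\cL_{\beta(v)\nabla M}g+M\,a\cdot\cE(v).
\end{equation}
So this operator has order at most two in $M$, and its symbol of degree two is $2\beta(v)\,\hat a(k,k)$.

\begin{proposition}\label{order}
The Hessian $L_{vv}$ and the function $\beta(v)$ depend only on $(g,R,v)$. If $\beta$ vanishes identically, then $L_{vv}$ depends only on $(g,v)$.
\end{proposition}

\begin{proof}
The expression \eqref{E} is linear in the family $(\lambda_I)$. For a family $\lambda_I=S_I(x)v$ it equals $(S-S^*)v$, where $Sv=\sum(-\partial)^I(S_Iv)$. We may therefore subtract the family of any self-adjoint operator without affecting \eqref{star}.

Suppose that after such subtractions $\lambda_I=0$ for $|I|>s$, with $s\geq3$, and put $\lambda\coloneqq\sum_{|I|=s}\lambda_Ik^I$. We claim that $\lambda=\sigma(x,k)v$ with $\sigma^t=(-1)^s\sigma$. Then $\lambda$ is the top part of a self-adjoint family, and $s$ can be lowered.

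The symbol of degree $s$ in \eqref{star} gives
\begin{equation}\label{top}
(-1)^sa\cdot\lambda=v\cdot\partial_a\lambda.
\end{equation}
By Lemma \ref{jets}(2), the derivatives $v_j=\partial_jv$ of the solutions with a given value $v$ fill an affine space. Its complexified direction contains $q\otimes b$ whenever $\hat b=w^2$, with $w$ null and $q\in w^0$.

\emph{Odd $s$.} Put $\Psi(a,b)\coloneqq a\cdot\partial_b\lambda+b\cdot\partial_a\lambda$. By \eqref{top} and homogeneity $\Psi(a,v)=0$, so $\Psi$ depends only on $\hat a$ and $\hat b$. The symbol of degree $s-1$ of the left side of \eqref{star} is $-\sum_j\partial_{k_j}\Psi(a,v_j)$ plus terms without derivatives of $v$. Taking differences of solutions, we find
$$\partial_q\Psi(a,b)=c(q,b)\,\hat a(k,k)$$
for $q,b$ as above, with $c=0$ if $s>3$. If $s=3$, then $c=0$ by Lemma \ref{cone}(2). Now Lemma \ref{cone}(1) gives $\Psi=0$. This is the flat Killing equation in the variable $v$, so $\lambda$ is affine with skew linear part. By homogeneity it is linear.

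\emph{Even $s$.} Put $f\coloneqq\lambda\cdot v$. Equation \eqref{top} says that $\partial_af=2a\cdot\lambda$. Since $f$ is homogeneous of degree two, its third derivative $f'''$ in $v$ depends only on the images of its arguments in $v^0$. In the symbol of degree $s-2$ the second derivatives of $v$ cancel, because $a\cdot\partial_b\lambda$ is symmetric in $a,b$. What remains is a polynomial of degree at most two in the $v_j$, with quadratic part
$$\tfrac14\sum_{i,j}\partial_{k_i}\partial_{k_j}f'''(a,v_i,v_j).$$
Polarising on two directions $q\otimes b$ and $q'\otimes b'$ as above, we find
$$\partial_q\partial_{q'}f'''(a,b,b')=c(q,b,q',b')\,\hat a(k,k),$$
with $c=0$ if $s>4$. If $s=4$, then $c=0$ by Lemma \ref{cone}(2). Apply Lemma \ref{cone}(1) first in $b$, in degree $s-1\geq3$, and then in $b'$. We obtain $f'''=0$, so $\lambda$ is linear and symmetric. This proves the claim.

It follows that the original $\lambda_I$ are linear in $v$ for $|I|\geq3$. The metric was arbitrary, so $L_{vv}$ depends only on $(j^2g,v)$, and by covariance only on $(g,R,v)$.

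After the subtractions we have $s=2$, and $\lambda$ differs from $\sum_{|I|=2}k^I\partial L/\partial g_I$ by a term linear in $v$. Equation \eqref{star} gives
\begin{equation}\label{dagger}
a\cdot\lambda-v\cdot\partial_a\lambda=2\beta(v)\,\hat a\cdot k^2,
\end{equation}
so $\beta(v)$ does not depend on derivatives of $v$. Extend \eqref{dagger} linearly from $k^2$ to all $c\in E$. For two metrics with the same $2$-jet the functions $\lambda$ differ by a term linear in $v$. The difference of the left sides is then trilinear in $(a,v,c)$ and skew in $(a,v)$, while the difference of the right sides is symmetric in $(a,c)$. Both therefore vanish. Hence $\beta(v)$ depends only on $(j^2g,v)$, and so only on $(g,R,v)$.

Finally suppose that $\beta=0$. Then \eqref{dagger} gives $\partial_af=2a\cdot\lambda$ for $f(v;c)=\lambda\cdot v$. By \eqref{varR},
$$f'''(a,b,h;c)=-2\,\frac{\partial L_{vv}(a,b)}{\partial R}(c\wedge h).$$
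So $f^{(j)}$ is, for every $j\geq3$, totally symmetric in its $j+1$ arguments, and it vanishes when two of them equal $k^2$. By Lemma \ref{minors}, $f$ is a polynomial in $v$. It is homogeneous of degree two, so $f'''=0$ and $L_{vv}$ does not depend on $R$.
\end{proof}

\subsection{The Gauss and Codazzi equations}
In this subsection and the next we assume that $\beta\neq0$, and we let $\epsilon$ be its sign. By Proposition \ref{order}, $|\beta(g,R,V)|^{-1/2}H$ is again a scalar constraint. We replace $H$ by it, so that $\beta=\epsilon$, and we put $K\coloneqq V/2$. Then $\cC$ is parametrised by the pairs $(j^rg,K)$ satisfying
\begin{equation}\label{norm}
\beta(g,R,2K)=\epsilon.
\end{equation}

\begin{proposition}\label{deform}
We have $\delta_Mg=2MK$ and $\delta_MK\approx\epsilon\nabla\nabla M+M\,\delta_1K$.
\end{proposition}

\begin{proof}
By \eqref{dV} we must show that $t\approx0$. Write $C_{12}=C(N_1,N_2)$, and so on. On $\cS$, the Jacobi identity for $\delta_{N_1},\delta_{N_2},\delta_{N_3}$ applied to $g$ has the form $cV+\cL_Xg=0$, where
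$$X=\sum_{\mathrm{cyc}}\big(\Xi(C_{12},N_3)+\delta_{N_3}\Xi(N_1,N_2)\big).$$
Hence $X\approx0$, as observed after \eqref{comm}. The second summand equals
$$-\epsilon N_3V^{ij}(N_1\partial_jN_2-N_2\partial_jN_1),$$
and its cyclic sum vanishes. The form of $C$ gives $\sum_{\mathrm{cyc}}N_3C_{12}\approx0$, so we are left with $\sum_{\mathrm{cyc}}C_{12}\,dN_3\approx0$. For $N_1=1$ this reads $t(N_2)\,dN_3\approx t(N_3)\,dN_2$. Choosing $dN_3$ outside the span of $dN_2$ at a given point, we get $t(N_2)\approx0$.
\end{proof}

We now fix the value of $g$ at the origin, and use $(\cR,K)$ as variables in place of $(R,K)$, with $\cR$ as in \eqref{Lovelock}.

\begin{proposition}\label{Gauss}
Equation \eqref{norm} is locally equivalent to $\cR\in\Sigma$, for a hypersurface $\Sigma\subset\cK$. Let $F$ be a defining function of $\Sigma$ and $W=F'(\cR)$. Then $W$ is nondegenerate on $E$, $W(K,K)\neq0$, and
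\begin{equation}\label{Codazzi}
(W\nabla_jK)^{ij}\approx0.
\end{equation}
There is a nowhere vanishing function $\mu(R,K)$ such that, on $\cC$ and at fixed $j^rg$,
\begin{equation}\label{dpi}
d\pi=\mu\sqrt g\;W\,dK.
\end{equation}
\end{proposition}

\begin{proof}
The function $\beta(g,R,v)$ is homogeneous of degree two in $v$. So \eqref{norm} defines a hypersurface, transverse to the dilations of $K$ at fixed $R$. Each of its points is attained on $\cS$. If $M$ vanishes at the origin, Proposition \ref{deform} and \eqref{varR} give there
$$\delta_Mg=0,\qquad\delta_MK\approx\epsilon\nabla\nabla M,\qquad\delta_M\cR\approx-4\sum_j(dM\,dx^j)\wedge\nabla_jK,$$
and this variation is tangent to the hypersurface. Taking $dM=0$ shows that the hypersurface is invariant under translations of $K$ at fixed $\cR$. This is the first claim, and transversality gives $W(K,K)\neq0$. Taking $dM$ arbitrary gives \eqref{Codazzi}.

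At fixed $j^rg$ the allowed variations of $K$ form the hyperplane $K^\perp=\{b:W(K,b)=0\}$, and $d\pi$ maps it isomorphically onto $K^0$. Take differences of \eqref{Codazzi} over the affine space of Lemma \ref{jets}(2). We find $(Wb)q=0$ whenever $d\pi(b)=w^2$, with $w$ null and $q\in w^0$. By Lemma \ref{cone}(1) there is a number $\nu$ such that $Wb=\nu\,d\pi(b)$ for all $b\in K^\perp$.

If $\nu=0$, then $W=\pm\ell\otimes\ell$ for some $\ell\in E^*$. Since $W(k^2,k^2)=0$ for all $k$, this forces $W=0$, a contradiction. So $\nu\neq0$. This proves \eqref{dpi}, where $\mu$ depends only on $(R,K)$ by Proposition \ref{order}. Finally, $W$ maps $K^\perp$ onto $K^0$ and $W(K,K)\neq0$, so $W$ is nondegenerate.
\end{proof}

\subsection{The Lovelock polynomial}
The right side of \eqref{dpi} must be a closed form. This condition determines $\Sigma$.

\begin{proposition}\label{poly}
The function $F$ can be chosen to be a Lovelock polynomial, in such a way that $\mu$ does not depend on $K$ at fixed $R$.
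\end{proposition}

\begin{proof}
Start with any defining function $F$, and regard $Q=F''$ as a symmetric bilinear form on $S^2E$. At fixed $R$ we have $d\cR=2\epsilon K\wedge dK$. Put $m=d\log|\mu|$. The exterior derivative of \eqref{dpi} gives
\begin{equation}\label{closed}
2\epsilon\,\rho_Q(a,b,K,c)=m(b)\,W(a,c)-m(a)\,W(b,c)
\end{equation}
for $a,b\in K^\perp$ and $c\in E$. For a given $\cR\in\Sigma$ this holds for all $K$ in an open set. By Lemma \ref{algebra}(1),
$$Q=\tilde Q+Z\otimes W+W\otimes Z$$
with $\tilde Q$ totally symmetric. Using \eqref{polar} we find
$$0=Q(k^2k^2,(k\xi)(k\xi))-Q(k^2(k\xi),k^2(k\xi))=-\tfrac12\,Z(k^2,k^2)\,W(k^2,\xi^2).$$
As $W$ is nondegenerate, $Z(k^2,k^2)=0$. So $Z$ belongs to $\cK^*$, and it restricts to a smooth one-form $\zeta$ on $\Sigma$.

For $a,b\in K^\perp$ we now have $\rho_Q(a,b,K,c)=Z(K,a)W(b,c)-Z(K,b)W(a,c)$. Comparison with \eqref{closed} gives
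\begin{equation}\label{m}
m(a)=-\zeta(2\epsilon K\wedge a).
\end{equation}
Thus, for each $R$, the pullback of $\zeta$ along $K\mapsto R+\epsilon K\wedge K$ is exact. It follows that $d\zeta(K\wedge a,K\wedge b)=0$ for $a,b\in K^\perp$, and Lemma \ref{algebra}(2) gives $d\zeta=0$. Replacing $F$ by $e^{z}F$ adds $dz$ to $\zeta$, so we may assume that $\zeta=0$. Then $m=0$ by \eqref{m}, and $dW(X)=\iota_X\tilde Q$ for $X$ tangent to $\Sigma$.

Next we construct smooth totally symmetric forms $\tilde Q_s\colon\Sigma\to S^{2s}E^*$, vanishing when two arguments equal $k^2$, such that
\begin{equation}\label{chain}
d\tilde Q_s(X)=\iota_X\tilde Q_{s+1}\qquad\text{for $X$ tangent to $\Sigma$.}
\end{equation}
Begin with $\tilde Q_1=W$ and $\tilde Q_2=\tilde Q$. If $s\geq2$ and \eqref{chain} holds for $s-1$, then $d^2\tilde Q_{s-1}=0$ says that $\iota_Yd\tilde Q_s(X)=\iota_Xd\tilde Q_s(Y)$. Lemma \ref{algebra}(3), applied to the composite of $d\tilde Q_s$ with the projection of $T$ onto the tangent space of $\Sigma$, provides $\tilde Q_{s+1}$. It is smooth by uniqueness. It vanishes on the square of $k^2$, because this element of $T$ projects to zero.

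By Lemma \ref{minors}, $\tilde Q_s=0$ for $2s>d$. Consider the polynomial
$$\tilde F(Y)\coloneqq\sum_{s\geq1}\frac1{s!}\,(\iota_{Y-\cR})^s\,\tilde Q_s(\cR),\qquad Y\in\cK.$$
By \eqref{chain}, its derivative in $\cR$ along a tangent vector $X$ of $\Sigma$ telescopes to $-W(X)=0$. So $\tilde F$ does not depend on $\cR\in\Sigma$. It lies in $\cP$, it vanishes on $\Sigma$, and its differential there is $W$. We may thus take $F=\tilde F$ without changing $\mu$.

It remains to prove invariance. Suppose that $F_1\in\cP$ vanishes on $\Sigma$, and write $F_1=\psi F$ near $\Sigma$. At the points of $\Sigma$ the form $d\psi\otimes W+W\otimes d\psi$ is totally symmetric, so $d\psi=0$ there by the uniqueness in Lemma \ref{algebra}(1). Hence, for a constant $c$, the first two derivatives of $F_1-cF$ vanish on $\Sigma$. The higher ones vanish in turn by the uniqueness in Lemma \ref{algebra}(3), and so $F_1=cF$.

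The algebra $\mathfrak{so}(g)$ preserves $\cP$, and it is tangent to $\Sigma$ because $\beta$ is covariant. It therefore acts on the line $\mathbb RF$. It acts trivially, being semisimple. By Lemma \ref{minors}, $F$ is a Lovelock polynomial.
\end{proof}

By covariance, the same coefficients $c_s$ serve for all nearby values of $g$.

\subsection{The classification theorem}
So far we have determined $L$ up to a term linear in $v$. The next lemma controls that term.

\begin{lemma}\label{compare}
Let $L$ and $L'$ be the Legendre functions of two first-class scalar constraints, with $L=L'+P(j^rg)\cdot v$. Suppose that $\nabla_jP^{ij}=0$, or that the second constraint is ultralocal. Then $P$ is a canonical shift.
\end{lemma}

\begin{proof}
Clearly $P$ is covariant. We have $\cE(v)-\cE'(v)=Av$, where $A\coloneqq\ell_P^*-\ell_P$ is skew-adjoint. Every solution $v$ for $L$ satisfies \eqref{star} for both functions. In the first case this is because the solutions coincide. In the second case \eqref{star} holds for $L'$ and every $v$, with $\beta'=0$. Therefore
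$$a\cdot A(Mv)=\hat a\cdot\cL_{(\beta-\beta')(v)\nabla M}g+M\,a\cdot Av.$$
The values of $v$ fill an open set, so $A$ has order at most two. Its symbol of degree two is skew, and satisfies $a\cdot A(c)v=2(\beta-\beta')\,\hat a\cdot c$ for $c\in E$. The right side is symmetric in $(a,c)$, so both sides vanish. Hence $\beta=\beta'$, and $A$ has order zero.

Thus $A$ is a local function with values in $\bigwedge^2E^*$. The two-form $\int h_1\cdot Ah_2$ is exact, hence closed:
$$\sum_{\mathrm{cyc}}\int h_1\cdot\ell_A(h_3)\,h_2=0.$$
Suppose that $A$ depends on derivatives of $g$ of top order $s\geq2$. The leading symbols $\alpha_i$ of the three summands satisfy $\alpha_1(k_1)+\alpha_2(k_2)+\alpha_3(-k_1-k_2)=0$. Differentiating in $k_1$ and $k_2$ gives $\alpha_3=0$, a contradiction. So $A$ depends at most on $j^1g$, and by covariance it is an $\mathfrak{so}(g)$-invariant skew form on $E$. But $E$ is the sum of two nonisomorphic absolutely irreducible orthogonal modules, the multiples of $g$ and the trace-free tensors. Hence $A=0$.
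\end{proof}

By Proposition \ref{order}, $\beta$ is a smooth function on the regular part of $\cC$.

\begin{theorem}\label{main}
Let $d\geq3$, let $H$ be a first-class scalar constraint, and let $p\in\cC$ be a regular point.
\begin{enumerate}
\item If $\beta(p)\neq0$, then near $p$ the constraint $H$ is equivalent to a Lovelock constraint, with $\epsilon$ the sign of $\beta(p)$.
\item If $\beta$ vanishes near $p$, then near $p$ the constraint $H$ is equivalent to an ultralocal constraint.
\end{enumerate}
One of the two cases applies at each point of a dense open subset of the regular part of $\cC$. Conversely, every constraint equivalent to a Lovelock or an ultralocal constraint is first class.
\end{theorem}

\begin{proof}
Two defining functions of a hypersurface differ by a nowhere vanishing factor. It is therefore enough to identify $\cC$ up to a canonical shift.

(1) Choose $F$ as in Proposition \ref{poly}, so that $\mu=\mu(g,R)$. By \eqref{dpi}, the difference $P\coloneqq\pi-\mu\pi_F$ on $\cC$ depends only on $j^rg$. By Proposition \ref{TZ} and \eqref{Codazzi}, $\nabla_j\pi_F^{ij}\approx0$. Hence
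$$\pi_F^{ij}\,\partial_j\mu+\nabla_jP^{ij}\approx0.$$
This equation contains no derivatives of $K$, so by Lemma \ref{jets}(2) it holds for every jet of $g$ and every $K$ with $F(\cR)=0$. Differentiating in $K$ shows that the covector $\partial_j\mu$ is annihilated by every element of $K^0$. So it vanishes for every jet of $g$. Thus $\mu$ is constant and $\nabla_jP^{ij}=0$. After absorbing $\mu$ into $F$, the hypersurface $\cC$ is the translate of $\{H_F=0\}$ by $P$, and Lemma \ref{compare} applies.

(2) By Proposition \ref{order}, $L_{vv}$ depends only on $(g,v)$. Fix a value of $g$ and a function $L'(v)$, homogeneous of degree one, with this Hessian. The action of $\mathfrak{so}(g)$ on $L'$ produces linear functions, and so defines a one-cocycle with values in $E^*$. By Whitehead's lemma we can add a linear function to make $L'$ invariant. We then extend it covariantly to nearby values of $g$.

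The image of $L'_v$ is an invariant hypersurface in $E^*$. The signed distance from it with respect to $g$ is an ultralocal scalar constraint, with Legendre function $L'$ for the appropriate sign. Since $L-L'$ is linear in $v$, Lemma \ref{compare} applies again.

The two cases cover the complement of the boundary of the open set $\{\beta\neq0\}$, and this complement is open and dense. The converse follows from Proposition \ref{TZ} and Remark \ref{shift}.
\end{proof}

In particular, a scalar constraint that satisfies \eqref{Dirac} has $\beta=\epsilon$, so it is equivalent to a Lovelock constraint near every regular point.

\begin{remark}
Some nondegeneracy is necessary. The constraints $g_{ij}\pi^{ij}$ and $\sqrt g\,\mathrm{scal}(R)$ are first class and have no regular points. The theorem makes no claim about such constraints.
\end{remark}

\subsection{Three dimensions and signature change}
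In the deformed algebras of \cite{BP,CS} the function $\beta$ may change sign, and this is interpreted as a change of the signature of spacetime. For $d=3$ we can exclude such a transition at regular points, and with it the exceptional set in Theorem \ref{main}.

\begin{proposition}\label{three}
Let $d=3$, let $H$ be a first-class scalar constraint, and let $\Omega$ be a connected component of the regular part of $\cC$. Then either $\beta$ vanishes identically on $\Omega$, or it vanishes nowhere on $\Omega$. In the second case there are constants $a\neq0$ and $b$ such that, near every point of $\Omega$, the constraint $H$ is equivalent to
$$\frac1{\sqrt g}\Big(\pi^{ij}\pi_{ij}-\frac12(\pi^i{}_i)^2\Big)+\sqrt g\,\big(a\,\mathrm{scal}(R)+b\big).$$
\end{proposition}

\begin{proof}
Near a point with $\beta\neq0$, Theorem \ref{main} gives $F=c_0+c_1\mathrm{scal}$ with $c_1\neq0$. Then $W=c_1G$, where $G(h,h')=\operatorname{tr}h\operatorname{tr}h'-h_{ij}h'^{ij}$, and $H_F$ is a multiple of the stated expression with $a=-\epsilon c_1^2$ and $b=-\epsilon c_0c_1$. For $v=2NK$ we have $\beta(v)=\epsilon N^2$. Hence, on the hyperplane $K^\perp$,
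\begin{equation}\label{blow}
L_{vv}=\frac{c_1\sqrt g}{2\,|\beta(v)|^{1/2}}\,G.
\end{equation}
This formula determines $c_1$, and the equation $F(\cR)=0$ then determines $c_0$. So $\epsilon,c_0,c_1$ are constant on each component $\Omega'$ of $\Omega\cap\{\beta\neq0\}$.

Suppose that $\Omega'$ has a boundary point in $\Omega$. There $\beta=0$. The form $G$ is nondegenerate on a six-dimensional space, so it vanishes on no hyperplane. By \eqref{blow}, $L_{vv}$ at $v=V$ is unbounded near that point, which contradicts regularity. Hence $\Omega'=\Omega$.
\end{proof}

On a connected set of regular points, a deformation function that is not identically zero is therefore of the form $\beta=\epsilon f^2$, with a fixed sign $\epsilon$. It is removed by rescaling the lapse, and the constraints are those of General Relativity up to a canonical shift.

\end{document}
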